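\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Frob}{\operatorname{Frob}}

\title[Short sums of trace functions]{Short sums of trace functions over function fields \\ via Euler characteristics on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

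\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sawin and Shusterman on near square-root cancellation in short sums of trace functions to squarefree moduli in $\F_q[u]$. The proof is an induction on the dimension of the interval, driven by the Grothendieck--Ogg--Shafarevich formula on the affine line. It uses no vanishing cycles and no local analysis in dimension greater than one. The same computation bounds the Betti numbers, and improves the factor $(2r+c)^{\deg g}$ in the theorem to $(r+c)^{\deg g}$, where $r$ is the rank, $c$ the conductor, and $g$ the modulus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Prior work over $\mathbb Z$}

Hooley's Hypotheses $R$ and $R^*$, from \cite{Hooley72} and \cite{Hooley78}, predict that an incomplete Kloosterman sum of length $X$ to modulus $N$ is $O_\epsilon(X^{1/2}N^\epsilon)$. One can ask for such a bound with the Kloosterman fraction replaced by a more general trace function. Completion of the sum gives cancellation when $X$ is somewhat larger than $N^{1/2}$, see \cite{FKMRRS}, and for general trace functions and moduli this is the limit of current methods. The introduction of \cite{SS25} surveys the special cases in which more is known, and their applications.

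\subsection{Results over function fields}

Let $q$ be a power of a prime $p$, and let $k=\overline{\F_q}$. For $f\in\F_q[u]$ write $|f|=q^{\deg f}$, with $|0|=0$.

\subsubsection{Short sums of trace functions}

Choose a prime $\ell\neq p$, an embedding $\Ql\hookrightarrow\mathbb C$, and a nontrivial additive character $\psi$ of $\F_p$. By a sheaf we mean a constructible $\Ql$-sheaf. For $a\in k$ we write $\cL_a$ for the Artin--Schreier sheaf $\cL_\psi(ax)$ on $\A^1_k$, so $\cL_0$ is constant. For a sheaf $\cF$ on $\A^1_k$ we denote by $\cF_\eta$ its geometric generic stalk, a representation of the absolute Galois group of $k(x)$. The rank and the conductor of $\cF$ are
\[
r(\cF)=\dim\cF_\eta,\qquad c(\cF)=\sum_{y\in k}\big(r(\cF)-\dim\cF_y+\sw_y(\cF)\big),
\]
where $\sw_y$ is the Swan conductor at $y$.

\begin{defi}\label{Admissible}
A sheaf $\cF$ on $\A^1_k$ is \emph{admissible} if
\begin{itemize}
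\item it has no nonzero finitely supported sections;
\item for every $a\in k$, the representation $\cF_\eta$ has no quotient isomorphic to $(\cL_a)_\eta$;
\item all of its slopes at $\infty$ are at most $1$.
\end{itemize}
\end{defi}

For a sheaf on the affine line over a finite extension of $\F_q$, these notions refer to its base change to $k$.

Let $g\in\F_q[u]$ be squarefree of degree $m\geq1$. For each monic prime $\pi\mid g$, let $\cF_\pi$ be a sheaf on $\A^1_{\F_q[u]/(\pi)}$, and let $t_\pi(y)$ be the trace of the geometric Frobenius $\Frob_{|\pi|}$ on its stalk at $y\in\F_q[u]/(\pi)$. Following \cite{SS20}, put
\[
t(f)=\prod_{\pi\mid g}t_\pi(f\bmod\pi),\qquad r(t)=\max_{\pi\mid g}r(\cF_\pi),\qquad c(t)=\max_{\pi\mid g}c(\cF_\pi).
\]
Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.3]{SS25}.

\begin{thm}[Sawin--Shusterman]\label{MainRes}
Assume that each $\cF_\pi$ is admissible and mixed of nonpositive weights, and let $1<X\leq|g|$. If $X$ is a power of $q$, or if $\deg g\geq\sqrt q\log q$, then
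\[
\Bigg|\sum_{\substack{f\in\F_q[u]\\|f|<X}}t(f)\Bigg|\leq\sqrt q\,X^{\frac12}|g|^{\log_q(2r(t)+c(t))}.
\]
\end{thm}

\begin{remark}
In \cite{SS25} the bound is asserted for fixed $q$ as $X,|g|\to\infty$, so our proviso on $\deg g$ loses nothing. The condition $X\leq|g|$ is imposed in the proof there, see \cite[Section 4]{SS25}, and one cannot let $X$ be arbitrarily large. Indeed, let $g$ be prime, let $\Psi$ be a nontrivial additive character modulo $g$, and let $t(f)=\Psi(f^{-1})$ for $f$ invertible modulo $g$ and $t(f)=0$ otherwise. Then the sum equals $-X/|g|$ for every power $X\geq|g|$ of $q$.
\end{remark}

The case of Dirichlet characters goes back to \cite[Theorem 2.1]{SS19}. The case of sheaves tame at $\infty$, one of which comes from a Dirichlet character, is \cite[Theorem 1.10]{SS20}.

We obtain Theorem \ref{MainRes} from a sharper estimate.

\begin{thm}\label{SharpRes}
Assume that each $\cF_\pi$ is admissible and mixed of nonpositive weights, and write $r=r(t)$, $c=c(t)$. For $1\leq n\leq m$ we have
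\[
\Bigg|\sum_{\substack{f\in\F_q[u]\\\deg f<n}}t(f)\Bigg|
\leq\binom mn r^{m-n}c^nq^{\frac n2}+\binom{m-1}{n-1}r^{m-n+1}c^{n-1}q^{\frac{n+1}2}
\leq(r+c)^mq^{\frac{n+1}2}.
\]
\end{thm}

For the incomplete Kloosterman sums in Hooley's hypotheses we have $r=1$ and $c=2$, so the factor $|g|^{\log_q4}$ in Theorem \ref{MainRes} becomes $|g|^{\log_q3}$.

\subsubsection{Strategy of the proof of Theorem \ref{MainRes}}

As in \cite{SS20,SS25}, the sum over $\deg f<n$ is controlled by the compactly supported cohomology of a sheaf $\bigotimes_{i=1}^me_i^*\cF_i$ on $\A^n$, where $e_i$ is evaluation at the $i$th root of $g$. One has to show that this cohomology vanishes above degree $n+1$, and to bound its dimension.

The proof in \cite{SS25}, the only earlier one we know of, has four parts. The longest shows that a sheaf with slopes at most $1$ is isomorphic to the family of its translates in an \'etale neighborhood of $(\infty,0)$ in the surface $\mathbb P^1\times\A^1$. The second uses this to locate the vanishing cycles of a compactified family of intervals. The third treats the generic interval by a Fourier transform in many variables. The fourth adapts the Betti number bounds of \cite[Section 3]{SS20}.

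We replace these by an argument on the line. Call the tensor product \emph{transverse} if at most $n$ of its factors are singular at any one point. We add to the induction hypothesis the statement that in the transverse case only the middle cohomology survives, and that its \emph{dimension} does not change when the $\cF_i$ are translated. Push the first $m-1$ factors forward along $e_m$. By induction the result consists of a sheaf $\cG$ in degree $n-1$ and a finitely supported sheaf in degree $n$, which already gives the vanishing above degree $n+1$.

It remains to recover the added statement. The stalks of $\cG$ have constant dimension where the fibers are transverse, and this forces $\cG$ to be lisse there. In the transverse case $\cG$ and $\cF_m$ thus have no common singularity, which kills degree $n+1$. The remaining Betti number is then an Euler characteristic on the line, and the only term of it that could be affected by translating $\cF_m$ is $\sw_\infty(\cG\otimes\cF_m)$. A commutator estimate shows that this term is not affected, whatever the ramification of $\cG$ at $\infty$ may be. So we never need to understand that ramification, and we can translate the sheaves one at a time. The same Euler characteristic formula gives a Pascal recursion for the Betti numbers.

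Several ideas are taken from earlier work. The insight that slopes at most $1$ mean invariance under translation at $\infty$, and that one should exploit this by moving the interval, is due to Sawin and Shusterman. Our Lemma \ref{Translation} is a weak form of one direction of \cite[Theorem 2.3]{SS25}, which we prove directly. The construction of the sheaf on $\A^n$, and the use of perversity for vanishing in low degrees, follow \cite{SS20}, and \cite[Lemma 3.13]{SS20} is the predecessor of our Proposition \ref{Betti}. Reading off lisseness from the dimensions of stalks is a device of Katz, see \cite{Katz03}, and the Fourier argument in Lemma \ref{Disjoint} is in the spirit of \cite[Chapter 8]{Katz88}. The recursion has the shape of deletion and restriction for hyperplane arrangements \cite{OT}. No result of \cite{SS19,SS20,SS25} is assumed in what follows.

\section{Admissible Sheaves on $\A^1$}

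In this section and the next we work over $k$, ignore Tate twists, and write $\chi$ for the compactly supported Euler characteristic. Let $\cF$ be a sheaf on $\A^1$. We denote by $S(\cF)\subset k$ the finite set of points where it is not lisse, and by $[+h]^*\cF$ its pullback under $x\mapsto x+h$. We use the following standard facts, for which see \cite[Chapters 1 and 2]{Katz88}.

\begin{enumerate}
\item[(A)] The sheaf $\cF$ has no finitely supported sections if and only if $H^0_c(\A^1,\cF)=0$. In this case each stalk $\cF_y$ injects into the inertia invariants of $\cF_\eta$ at $y$. Hence $\dim\cF_y\leq r(\cF)$, with equality exactly when $y\notin S(\cF)$.

\item[(B)] The group $H^2_c(\A^1,\cF)$ is the space of Galois coinvariants of $\cF_\eta$.

\item[(C)] (Grothendieck--Ogg--Shafarevich.) We have $-\chi(\A^1,\cF)=c(\cF)+\sw_\infty(\cF)-r(\cF)$.

\item[(D)] Let $I$ be the absolute Galois group of $K=k((x^{-1}))$, let $P$ be its wild inertia subgroup, and let $I^v\subseteq P$, for $v>0$, be the ramification groups in the upper numbering. The group $P$ acts on $W=\cF_\eta$ through a finite quotient, and there is a $P$-stable decomposition $W=\bigoplus_{\lambda\geq0}W(\lambda)$ with
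\[
W^{I^v}=\bigoplus_{\lambda<v}W(\lambda)\quad(v>0),\qquad\sw_\infty(\cF)=\sum_\lambda\lambda\dim W(\lambda).
\]
The slopes at $\infty$ are the $\lambda$ with $W(\lambda)\neq0$. They are all at most $\mu$ if and only if $I^v$ acts trivially for every $v>\mu$, a condition preserved by quotients and tensor products. For $a\neq0$ the slope of $\cL_a$ is $1$.
\end{enumerate}

In particular, translating or tensoring with $\cL_a$ preserves admissibility, rank, and conductor.

\begin{lem}\label{Translation}
Let $\cF,\cG$ be sheaves on $\A^1$ with $\cF$ admissible. Then $\sw_\infty(\cG\otimes[+h]^*\cF)$ is independent of $h\in k$.
\end{lem}

\begin{proof}
Let $h\neq0$, and let $\sigma$ be the automorphism $x\mapsto x+h$ of $K$. It has order $p$, and we denote its fixed field by $K_0$. If $\rho$ is the representation of $I$ attached to $\cF$, then the one attached to $[+h]^*\cF$ is $\tau\mapsto\rho(\tilde\sigma^{-1}\tau\tilde\sigma)$, where $\tilde\sigma$ is any extension of $\sigma$ to $K^{\mathrm{sep}}$. By (D), it suffices to choose $\tilde\sigma$ so that these two representations agree on $P$.

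Take a finite Galois extension $L/K_0$ containing $K$, and put $G=\Gal(L/K_0)$ and $N=\Gal(L/K)$. Subscripts will denote ramification groups in the lower numbering, so that $N_j=N\cap G_j$. We take $L$ large enough for $\rho|_P$ to factor through $N_1$. Let $\varphi$ be the Herbrand function of $L/K$, and let $\nu=\varphi^{-1}(1)$, a positive integer \cite[IV, Proposition 13]{Serre}. The group $N_{\nu+1}$ is the image of $I^{\varphi(\nu+1)}$, and $\varphi(\nu+1)>1$, so $\rho$ is trivial on $N_{\nu+1}$.

Since $\sigma(x^{-1})\equiv x^{-1}\bmod x^{-2}$, we have $\sigma\in(G/N)_1$. Herbrand's theorem \cite[IV, Lemma 5]{Serre} says that $G_\nu$ maps onto $(G/N)_{\varphi(\nu)}=(G/N)_1$, so we can choose $\tilde\sigma$ with image in $G_\nu$. Finally, $[G_\nu,G_1]\subseteq G_{\nu+1}$ by \cite[IV, Proposition 10]{Serre}. As $N$ is normal in $G$, this gives $[G_\nu,N_1]\subseteq N_{\nu+1}$. Conjugation by $\tilde\sigma$ is therefore trivial on $N_1/N_{\nu+1}$, as required.
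\end{proof}

\begin{lem}\label{Disjoint}
Let $\cF,\cG$ be sheaves on $\A^1$ with $\cF$ admissible. If $S(\cF)\cap S(\cG)=\emptyset$, then $H^2_c(\A^1,\cG\otimes\cF)=0$.
\end{lem}

\begin{proof}
By (B) we must show that every Galois-equivariant map $\cF_\eta\to\cG_\eta^\vee$ is zero. At each point of $\A^1$ the source or the target is unramified, so the image is $\cE_\eta$ for a lisse sheaf $\cE$ on $\A^1$. As $\cE_\eta$ is a quotient of $\cF_\eta$, the sheaf $\cE$ is admissible. For every $a\in k$, the sheaf $\cE\otimes\cL_a$ then has $H^0_c=H^2_c=0$, and (C) gives
\[
\dim H^1_c(\A^1,\cE\otimes\cL_a)=\sw_\infty(\cE\otimes\cL_a)-r(\cE)\leq0.
\]
Thus all the complexes $R\Gamma_c(\A^1,\cE\otimes\cL_a)$ vanish. Up to a shift these are the stalks of the Fourier transform of $\cE$, so $\cE=0$ by Fourier inversion \cite[Th\'eor\`eme 1.2.2.1]{Laumon}.
\end{proof}

The last lemma is needed only for the bound on Betti numbers.

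\begin{lem}\label{Twist}
Let $\cF,\cG$ be sheaves on $\A^1$ with $\cF$ admissible. There exists $a\in k$ with
\[
\sw_\infty(\cG\otimes\cF)\leq r(\cF)\sw_\infty(\cG\otimes\cL_a).
\]
\end{lem}

\begin{proof}
By (D), the sheaves $\cL_a$ give pairwise distinct characters of $I^1$. Only finitely many characters occur in $\cG_\eta$, so we can choose $a$ for which $(\cG\otimes\cL_a)_\eta$ has no $I^1$-invariants. Every slope $\lambda$ of $\cG\otimes\cL_a$ is then at least $1$. The slopes of $\cF\otimes\cL_{-a}$ are at most $1$, so its tensor product with the part of slope $\lambda$ has slopes at most $\lambda$. Summing over $\lambda$ gives the inequality.
\end{proof}

\section{Vanishing of Cohomology}

We begin with the low degrees. Here we use three basic properties of perverse sheaves \cite[Sections 4.1, 4.2, and 5.2]{BBD}. If a sheaf $\cF$ on $\A^1$ has no finitely supported sections, then $\cF[1]$ is perverse. External tensor products of perverse sheaves are perverse. By Artin's theorem, a perverse sheaf on an affine variety has $H^j_c=0$ for $j<0$.

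\begin{lem}\label{Low}
Let $\cF_1,\dots,\cF_m$ be sheaves on $\A^1$ without finitely supported sections, and let $e_1,\dots,e_m\colon\A^n\to\A^1$ be any morphisms. Then $H^j_c(\A^n,\bigotimes_ie_i^*\cF_i)=0$ for $j<n$.
\end{lem}

\begin{proof}
The complex $M=(\Ql\boxtimes\cF_1\boxtimes\dots\boxtimes\cF_m)[n+m]$ on $\A^n\times\A^m$ is perverse. Let $Z$ be the graph of $(e_1,\dots,e_m)$. Its complement $Y$ is the union of the $m$ affine open sets $\{(v,y):y_i\neq e_i(v)\}$, whose intersections are also affine. Artin's theorem and the Mayer--Vietoris sequence give $H^j_c(Y,M)=0$ for $j<1-m$. The exact sequence
\[
H^j_c(\A^n\times\A^m,M)\to H^j_c(Z,M)\to H^{j+1}_c(Y,M)
\]
now shows that $H^j_c(Z,M)=H^{j+n+m}_c(\A^n,\bigotimes_ie_i^*\cF_i)$ vanishes for $j<-m$.
\end{proof}

\begin{defi}
Let $0\leq n\leq m$. A \emph{system} of type $(n,m)$ consists of an affine space $V$ of dimension $n$, affine-linear functions $e_1,\dots,e_m$ on $V$ any $n$ of which define an isomorphism $V\to\A^n$, and admissible sheaves $\cF_1,\dots,\cF_m$. Its \emph{Betti numbers} are
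\[
b_j=\dim H^j_c\Big(V,\bigotimes_{i=1}^me_i^*\cF_i\Big).
\]
The system is \emph{transverse} if for every $v\in V(k)$ there are at most $n$ indices $i$ with $e_i(v)\in S(\cF_i)$. Its \emph{shift} by $h\in k^m$ is obtained by replacing each $\cF_i$ with $[+h_i]^*\cF_i$.
\end{defi}

Replacing each $e_i$ with $e_i+h_i$ has the same effect as the shift, both on the tensor product and on transversality. Given $n+1$ indices $i$ and points $s_i\in S(\cF_i)$, the equations $e_i(v)+h_i=s_i$ have a common solution $v$ exactly when $h$ lies on a certain hyperplane. The set $U\subseteq k^m$ of those $h$ that give a transverse shift is therefore the complement of finitely many hyperplanes.

\begin{thm}\label{Vanishing}
For every system of type $(n,m)$ the following hold.
\begin{enumerate}
\item We have $b_j=0$ for $j\notin\{n,n+1\}$.
\item If the system is transverse, then $b_{n+1}=0$.
\item All transverse shifts of the system have the same Betti number $b_n$.
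\end{enumerate}
\end{thm}

\begin{proof}
We induct on $n$. If $n=0$ then $V$ is a point, and every transverse shift has $b_0=\prod_ir(\cF_i)$. Suppose that $n\geq1$, and put
\[
\cF'=\bigotimes_{i<m}e_i^*\cF_i,\qquad\cG=R^{n-1}e_{m!}\cF',\qquad\cQ=R^ne_{m!}\cF'.
\]

Each fiber $V_y=e_m^{-1}(y)$, with the functions $e_i$ and the sheaves $\cF_i$ for $i<m$, is a system of type $(n-1,m-1)$. Identifying $V_y$ with $V_0$ by a translation of $V$ changes each $e_i$ by a constant, so we may regard these systems as shifts of the one on $V_0$. Let $D$ be the set of $y\in k$ for which $V_y$ is not transverse, that is,
\[
D=\{e_m(v):e_i(v)\in S(\cF_i)\text{ for at least $n$ indices }i<m\}.
\]
This set is finite, since the values of any $n$ of the $e_i$ determine $v$.

By proper base change, the stalk of $R^je_{m!}\cF'$ at $y$ is $H^j_c(V_y,\cF')$. The three parts of the induction hypothesis show, in turn, that this sheaf vanishes for $j\notin\{n-1,n\}$, that $\cQ$ is supported on $D$, and that $\dim\cG_y$ is the same for all $y\notin D$. This common dimension is necessarily $r(\cG)$.

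For any sheaf $\cE$ on $\A^1$, the Leray spectral sequence and the projection formula give
\begin{equation}\label{Leray}
H^i_c\big(\A^1,(R^je_{m!}\cF')\otimes\cE\big)\Longrightarrow H^{i+j}_c(V,\cF'\otimes e_m^*\cE).
\end{equation}
The only terms that can be nonzero have $j=n-1$ and $0\leq i\leq2$, or $j=n$ and $i=0$. Taking $\cE=\cF_m$, we see that $b_j=0$ for $j>n+1$, which together with Lemma \ref{Low} proves (1). We also see that
\begin{equation}\label{Top}
b_{n+1}\leq\dim H^2_c(\A^1,\cG\otimes\cF_m).
\end{equation}

Taking $\cE=\Ql$ gives $H^0_c(\A^1,\cG)=H^{n-1}_c(V,\cF')$, which vanishes by Lemma \ref{Low}. It follows from (A) that
\[
S(\cG)\subseteq D.
\]
If the system is transverse, then $D\cap S(\cF_m)=\emptyset$. Hence (2) follows from \eqref{Top} and Lemma \ref{Disjoint}.

To prove (3), let $\cE$ be any sheaf with $D\cap S(\cE)=\emptyset$. At every point of $\A^1$ one of $\cG$ and $\cE$ is lisse, so $c(\cG\otimes\cE)=r(\cG)c(\cE)+r(\cE)c(\cG)$. From \eqref{Leray} and (C) we obtain
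\begin{equation}\label{Euler}
\begin{split}
(-1)^n\chi(V,\cF'\otimes e_m^*\cE)&=-\chi(\A^1,\cG\otimes\cE)+\chi(\A^1,\cQ\otimes\cE)\\
&=r(\cG)c(\cE)+\delta\,r(\cE)+\sw_\infty(\cG\otimes\cE),
\end{split}
\end{equation}
where $\delta=c(\cG)-r(\cG)+\sum_{y\in D}\dim\cQ_y$ does not depend on $\cE$.

If the shift by $(0,\dots,0,s)$ is transverse, we may take $\cE=[+s]^*\cF_m$. By (1) and (2), the left side of \eqref{Euler} is then the number $b_n$ for this shift. By Lemma \ref{Translation}, the right side does not depend on $s$. This argument applies to any shift of our system, and with any index in the role of $m$. So $b_n$ takes the same value at any two points of $U$ that differ in only one coordinate.

Now let $h,h'\in U$. For $0\leq i\leq m$, each of the conditions
\[
(z_1,\dots,z_i,h_{i+1},\dots,h_m)\in U,\qquad(z_1,\dots,z_i,h'_{i+1},\dots,h'_m)\in U
\]
defines a nonempty Zariski open set of $z\in k^m$. Some $z$ satisfies all of them. We can thus pass from $h$ to $z$ and on to $h'$ within $U$, changing one coordinate at a time. This proves (3).
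\end{proof}

We now extract bounds for the two remaining Betti numbers from \eqref{Top} and \eqref{Euler}.

\begin{prop}\label{Betti}
Let $r,c\geq0$, and put $B(n,m)=\binom mnr^{m-n}c^n$. A system of type $(n,m)$ with $r(\cF_i)\leq r$ and $c(\cF_i)\leq c$ for all $i$ has $b_n\leq B(n,m)$. If $n\geq1$, it also has $b_{n+1}\leq rB(n-1,m-1)$.
\end{prop}

\begin{proof}
We first bound $b_n$ for transverse systems, by induction on $m$. If $n=0$ then $b_0=\prod_ir(\cF_i)\leq r^m$. If $n=m$ then the $e_i$ are coordinates on $V$. Each $\cF_i$ has compactly supported cohomology only in degree $1$, of dimension $c(\cF_i)+\sw_\infty(\cF_i)-r(\cF_i)\leq c$, so $b_n\leq c^n$ by the K\"unneth formula.

Let $0<n<m$, and keep the notation of the previous proof. The rank of $\cG$ is the Betti number $b_{n-1}$ of a transverse fiber, so $r(\cG)\leq B(n-1,m-1)$. Choose $a$ as in Lemma \ref{Twist} for $\cF_m$ and $\cG$. Since $m-1\geq n$, we can write $ae_m=a_0+\sum_{i=1}^{m-1}a_ie_i$ with $a_i\in k$, and then
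\[
\cF'\otimes e_m^*\cL_a\cong\bigotimes_{i=1}^{m-1}e_i^*(\cF_i\otimes\cL_{a_i}).
\]
The right side comes from a transverse system of type $(n,m-1)$ with the same bounds on ranks and conductors. Its $n$th Betti number $b'$ is therefore at most $B(n,m-1)$. By Theorem \ref{Vanishing} and \eqref{Euler} with $\cE=\cL_a$, we have $b'=\delta+\sw_\infty(\cG\otimes\cL_a)$. Using \eqref{Euler} with $\cE=\cF_m$, and the choice of $a$, we get
\[
b_n\leq r(\cG)c(\cF_m)+r(\cF_m)b'\leq cB(n-1,m-1)+rB(n,m-1)=B(n,m).
\]

Now take an arbitrary system. If $n\geq1$, we still have $r(\cG)\leq B(n-1,m-1)$ by the transverse case, so \eqref{Top} and (B) give $b_{n+1}\leq r(\cF_m)r(\cG)\leq rB(n-1,m-1)$.

To bound $b_n$, choose $h\in U$ and define $\tilde e_i(v,s)=e_i(v)+sh_i$ on $V\times\A^1$. Let $\mathrm{pr}$ be the projection to $\A^1$, and put $\mathcal H=R^n\mathrm{pr}_!\bigotimes_i\tilde e_i^*\cF_i$. Then $\dim\mathcal H_s$ is the $n$th Betti number of the shift by $sh$, which is transverse for all but finitely many $s$. Hence $r(\mathcal H)\leq B(n,m)$. The direct images in degrees below $n$ vanish by Lemma \ref{Low}, so
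\[
H^0_c(\A^1,\mathcal H)=H^n_c\Big(V\times\A^1,\bigotimes_i\tilde e_i^*\cF_i\Big)=0,
\]
by the same lemma in dimension $n+1$. Now (A) gives $b_n=\dim\mathcal H_0\leq r(\mathcal H)\leq B(n,m)$.
\end{proof}

\section{Proof of Theorem \ref{SharpRes}}

Identify $\A^n$ with the space of polynomials of degree less than $n$. Let $x_1,\dots,x_m\in k$ be the roots of $g$, and put $e_i(f)=f(x_i)$. If $\pi$ is the prime factor of $g$ vanishing at $x_i$, let $\cF_i$ be the pullback of $\cF_\pi$ to $\A^1_k$ along the embedding $u\mapsto x_i$ of $\F_q[u]/(\pi)$ in $k$. The $x_i$ are distinct, so by Lagrange interpolation these data form a system of type $(n,m)$.

We recall why $\cF=\bigotimes_ie_i^*\cF_i$ descends to $\F_q$ with trace function $t$. Fix $\pi\mid g$ of degree $d$, and put $\kappa=\F_q[u]/(\pi)$. Let $\cE$ be the pullback of $\cF_\pi$ along the map $\A^n_\kappa\to\A^1_\kappa$ that evaluates a polynomial at the class of $u$. Permutation of the factors is a descent datum on $\bigotimes_{\gamma\in\Gal(\kappa/\F_q)}\gamma^*\cE$. It defines a sheaf on $\A^n_{\F_q}$, the tensor induction of $\cE$, whose base change to $k$ is $\bigotimes_{\pi(x_i)=0}e_i^*\cF_i$. Its stalk at $f\in\A^n(\F_q)$ is $W^{\otimes d}$, where $W$ is the stalk of $\cF_\pi$ at $f\bmod\pi$, and $\Frob_q$ acts by
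\[
w_1\otimes\dots\otimes w_d\mapsto\Frob_{|\pi|}(w_d)\otimes w_1\otimes\dots\otimes w_{d-1}.
\]
Computing in a basis, we see that the trace of this map is the trace of $\Frob_{|\pi|}$ on $W$, namely $t_\pi(f\bmod\pi)$. The tensor product over all $\pi\mid g$ is the required descent of $\cF$.

The Grothendieck--Lefschetz trace formula now reads
\[
\sum_{\deg f<n}t(f)=\sum_j(-1)^j\operatorname{tr}\big(\Frob_q,H^j_c(\A^n_k,\cF)\big).
\]
Over a splitting field of $g$, the sheaf $\cF$ is a tensor product of pullbacks of the $\cF_\pi$, so it is mixed of nonpositive weights. By Deligne's theorem \cite[3.3.4 and 3.3.10]{Deligne}, the eigenvalues of $\Frob_q$ on $H^j_c$ have absolute value at most $q^{j/2}$. Theorem \ref{Vanishing} and Proposition \ref{Betti} give
\[
\Big|\sum_{\deg f<n}t(f)\Big|\leq b_nq^{\frac n2}+b_{n+1}q^{\frac{n+1}2}\leq B(n,m)q^{\frac n2}+rB(n-1,m-1)q^{\frac{n+1}2},
\]
which is the first inequality. The second follows because $rB(n-1,m-1)\leq B(n-1,m)$, and $B(n-1,m)$ and $B(n,m)$ are two of the terms in the binomial expansion of $(r+c)^m$. \qed

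\section{Proof of Theorem \ref{MainRes}}

Write $r=r(t)$ and $c=c(t)$, so that $|g|^{\log_q(2r+c)}=(2r+c)^m$. Choose $1\leq n\leq m$ with $q^{n-1}<X\leq q^n$. The condition $|f|<X$ is then equivalent to $\deg f<n$. If $X=q^n$, the result is immediate from Theorem \ref{SharpRes}.

Suppose that $m\geq\sqrt q\log q$. As $q^{n/2}<\sqrt q\,X^{1/2}$, it is enough to bound the sum by $q^{n/2}(2r+c)^m$. If $2r+c\geq r\sqrt q$, the trivial estimate $|t(f)|\leq r^m$ suffices, because $q^nr^m\leq q^{n/2}(r\sqrt q)^m$. Otherwise
\[
\Big(\frac{r+c}{2r+c}\Big)^m=\Big(1-\frac r{2r+c}\Big)^m\leq\exp\Big(-\frac m{\sqrt q}\Big)\leq\frac1q,
\]
and Theorem \ref{SharpRes} again gives the required bound. \qed

\end{document}
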